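# Theta divisor, saturation of torsion and metabelian fundamental groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Tamagawa's specialization and finiteness theorems for the maximal metabelian quotient of the fundamental group of a projective curve over $\overline{\mathbf F}_p$. Curves of genus at least $2$ with a given metabelian group have Jacobians in finitely many isogeny classes. They are finite in number if they are ordinary or almost ordinary, or if $p\le 3$. We answer Tong's question on the specialization of $\pi_1^{\mathrm{new,ord}}$ outside a class of curves with reducible Raynaud theta divisor, of which we know no example. The main tool is a theorem on the saturation of torsion, valid in every abelian variety over $\overline{\mathbf F}_p$.

## Introduction

This article asks how much of a curve is remembered by the $p$-ranks of its cyclic étale covers. Let $X$ be a smooth projective connected curve of genus $g\ge2$ over an algebraically closed field $k$ of characteristic $p>0$. Let $F:X\to X_1$ be the relative Frobenius, and let $J$, $J_1$ be the two Jacobians. By Raynaud [R1], the bundle $B=F_*\mathcal O_X/\mathcal O_{X_1}$ has a theta divisor $\Theta\subset J_1$, supported on the $L$ with $H^0(X_1,B\otimes L)\neq0$. It is algebraically equivalent to $(p-1)\theta$, where $\theta$ is the principal polarization. In a smooth family it is a relative divisor [To, §1].

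A cyclic subgroup of $J_1(k)$ of order $n$ prime to $p$ defines a cyclic étale cover $Y\to X$. The new part of the Jacobian of $Y$ fails to be ordinary exactly when some generator of the subgroup lies on $\Theta$ ([R2]; [Ta, Proposition 5.2]). Put
$$\nu_X(n)=\#\{\text{cyclic subgroups of }J_1(k)\text{ of order }n\text{ with a generator on }\Theta\}.$$
These numbers can be read off from the maximal metabelian quotient of $\pi_1(X)$.

Consider a non-constant family over a discrete valuation ring, with special fibre definable over a finite field. Tamagawa [Ta] proved that the specialization map on $\pi_1$ is not bijective. Earlier, Raynaud [R2] had treated genus $2$ and supersingular curves, and Pop and Saïdi [PS] had treated absolutely simple Jacobians of $p$-rank at least $g-1$. Tamagawa's proof uses the theta divisor of an auxiliary curve, reached by a tower of three cyclic covers [ST, Remark 2.5].

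Tong [To, Question 5.1] asks whether the theta divisor of $X$ itself is enough, that is, whether Raynaud's metabelian quotient $\pi_1^{\mathrm{new,ord}}$ must already change. By [R2, Proposition 2.2.4], this means that $\nu$ takes different values on the two fibres. Tong considers supersingular special fibres, and singles out two statements missing in general:

* **(C1)** No component of $\Theta$ is a translate of an abelian subvariety.
* **(C2)** Over $\overline{\mathbf F}_p$, let $D$ be an ample divisor with dense prime-to-$p$ torsion. If a closed subset of $D$ has the same saturation of prime-to-$p$ torsion as $D$, then it contains an ample divisor.

The saturation of a set of torsion points consists of all generators of the cyclic groups which these points generate. We prove both statements. To state the consequences we need one definition.

**Definition.** The curve $X$ is *exceptional* if its $p$-rank is at most $g-2$ and some ample effective divisor $D\le\Theta$ is stable under a subgroup scheme $\alpha_p\subset J_1$.

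An exceptional curve has $g\ge3$, $p\geq5$ and a reducible theta divisor (Proposition 1.3). We know no example. There is none if $\Theta$ is always integral, as asked in [To, §1.3].

**Theorem A.** *Let $R$ be a strictly henselian discrete valuation ring of characteristic $p$. Let $X/R$ be a non-constant smooth proper curve of genus $g\geq 2$, with connected geometric fibres $X_{\bar\eta}$ and $X_{\bar s}$. Assume that $X_{\bar s}$ is definable over a finite field, and fix a multiple $N$ of $p$. Suppose that*
$$\nu_{X_{\bar\eta}}(n)=\nu_{X_{\bar s}}(n)\quad\text{for all but finitely many }n\text{ prime to }N.$$
*Then the Jacobian of $X_{\bar\eta}$ is isogenous to an abelian variety defined over $\overline{\mathbf F}_p$, and both fibres are exceptional.*

*In particular, Tong's question has a positive answer in each of the following cases:*

* *the $p$-rank of $X_{\bar\eta}$ is at least $g-1$;*
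* *$p\le3$ or $g=2$;*
* *one of the two theta divisors is irreducible;*
* *the Jacobian of $X_{\bar\eta}$ has Picard number one.*

**Theorem B.** *Fix $g\ge2$ and a sequence $\nu$. The curves of genus $g$ over $\overline{\mathbf F}_p$ with $\nu_X=\nu$ have Jacobians in finitely many isogeny classes, and only finitely many of them are non-exceptional.*

*In particular, suppose that $X/\overline{\mathbf F}_p$ has $p$-rank at least $g-1$, or that $p\le3$. Then only finitely many smooth projective curves over $\overline{\mathbf F}_p$ have the same maximal metabelian quotient of $\pi_1$ as $X$.*

The derived length cannot be lowered, since $\pi_1^{\mathrm{ab}}$ records only the genus and the $p$-rank. Tong's question remains open for exceptional curves. Remark 3.3 explains why we cannot dispose of them using (C1) and (C2) alone.

Section 1 restricts $\Theta$ to cosets of large subgroups of the kernel of the Verschiebung. The computation is in the spirit of Raynaud's Dirac property [R2], and it gives (C1).

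Section 2 proves the saturation theorem, which contains (C2). It is independent of curves. We construct points on a divisor whose Galois conjugates are so closely related that no generator of the group they generate can lie on a smaller subvariety.

Section 3 combines these results with the Manin–Mumford theorem in characteristic $p$, following the strategy of [R2] and [To, §5].

Throughout, $k_0=\overline{\mathbf F}_p$.

## 1. The theta divisor and the kernel of the Verschiebung

Let $G$ be the kernel of the Verschiebung $F^*:J_1\to J$. It is a group scheme of order $p^g$.

### 1.1. Cosets of subgroups of index $p$

**Proposition 1.1.** *Let $G'\subset G$ be a subgroup scheme of order $p^{g-1}$, and let $L\in J_1(k)\setminus G(k)$. Then the scheme $L+G'$ is not contained in $\Theta$.*

*Proof.* Put $\Lambda=\mathcal O(G')$ and $m=g-1$.

*The algebra $\Lambda$.* Let $\mathcal P$ be the restriction to $X_1\times G'$ of a rigidified Poincaré bundle. Then $F^*\mathcal P$ has a unique trivialization compatible with the rigidification. In this trivialization its canonical connection is $d+\omega$, with $\omega\in H^0(X,\Omega^1_X)\otimes\Lambda$.

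The construction is compatible with tensor products, so $\omega$ is a homomorphism from $G'$ to the vector group $H^0(X,\Omega^1_X)$. By Cartier descent it is a monomorphism, hence a closed immersion. Thus the subspace $\mathfrak g\subset\Lambda$ spanned by the coefficients of $\omega$ consists of primitive elements and generates $\Lambda$.

Choose an affine open $U\subset X$ with an étale coordinate $t$. Put $\partial=d/dt$ and $\omega=w\,dt$. The vanishing of the $p$-curvature reads $w^p+\partial^{p-1}w=0$. The values $w(x)$ for $x\in U(k)$ span $\mathfrak g$, so $\mathfrak g$ is stable under $p$-th powers.

A primitively generated Hopf algebra is the restricted enveloping algebra of its primitive elements [MM, §6]. Hence, for any basis $(\lambda_j)$ of $\mathfrak g$, the monomials $\prod\lambda_j^{e_j}$ with $0\le e_j<p$ form a basis of $\Lambda$. It follows that $\dim\mathfrak g=m$. Since $\lambda_j^p\in\mathfrak g$, it also follows that

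$(1)$ $\quad\prod_j\lambda_j^{p-1}$ *is not a polynomial of degree $<m(p-1)$ in elements of $\mathfrak g$.*

*An equation for $\Theta$.* Put $\mathcal L=L\otimes\mathcal P$ and $M=F^*L$. Then $F^*\mathcal L=M\otimes\Lambda$, with canonical connection $\nabla=\nabla_0+\omega$, where $\nabla_0$ is that of $M$. The Cartier operator $c$ gives an exact sequence
$$0\to B\otimes\mathcal L\to F_*(\Omega^1_X\otimes F^*\mathcal L)\xrightarrow{\,c\,}\Omega^1_{X_1}\otimes\mathcal L\to0,$$
in which $B\otimes\mathcal L$ is the image of $\nabla$.

At every closed point of $L+G'$, the line bundle and its Frobenius pull-back are non-trivial of degree $0$. So the last two sheaves have no $H^1$, and their $H^0$ are free $\Lambda$-modules of rank $m$. The ideal of $\Theta\cap(L+G')$ is the Fitting ideal of $H^1(B\otimes\mathcal L)$. It is therefore generated by the determinant $\delta$ of
$$c:H^0(X,\Omega_X^1\otimes M)\otimes\Lambda\to H^0(\Omega^1_{X_1}\otimes\mathcal L).$$
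We must show that $\delta\ne0$.

*A non-zero multiple of $\delta$.* Shrink $U$ and trivialize $M$ on it. For $x\in U(k)$ define a $\Lambda$-linear form on $\Gamma(U,\Omega^1_X\otimes M)\otimes\Lambda$ by
$$e_x(s\,dt)=(\nabla_\partial^{\,p-1}s)(x).$$
Since $\nabla_\partial^{\,p}=0$, this form kills the image of $\nabla$. As $U$ is affine, it factors through $c$. Thus, for a basis $(s_i\,dt)$ of $H^0(X,\Omega^1_X\otimes M)$ and any $x_1,\dots,x_m\in U(k)$, the determinant $\det(e_{x_j}(s_i\,dt))$ is a multiple of $\delta$.

Write $\nabla_\partial=\partial+a+w$ with $a\in\mathcal O(U)$. Expanding, we find that $e_x(s_i\,dt)$ equals $s_i(x)\,w(x)^{p-1}$ plus a polynomial of degree $<p-1$ in the elements $(\partial^l w)(x)$ of $\mathfrak g$. Hence
$$\det\big(e_{x_j}(s_i\,dt)\big)=\det\big(s_i(x_j)\big)\prod_{j}w(x_j)^{p-1}+\big(\text{terms of degree}<m(p-1)\big).$$
For general $x_1,\dots,x_m$ we have $\det(s_i(x_j))\ne0$, and the $w(x_j)$ form a basis of $\mathfrak g$. By (1), the determinant is then non-zero. ∎

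**Corollary 1.2 (condition (C1)).** *No irreducible component of $\Theta$ is a translate of an abelian subvariety.*

*Proof.* Let $H\subset J_1$ be an abelian subvariety of dimension $g-1\geq 1$. The Verschiebung of $J$ restricts on $H$ to a Verschiebung, so $G'=G\cap H$ has order $p^{g-1}$. Any translate of $H$ contains a point $L\notin G(k)$, and then it contains $L+G'$. ∎

### 1.2. Exceptional curves

**Proposition 1.3.** *If $X$ is exceptional, then $g\ge3$, $p\ge5$, the support of $\Theta$ is reducible, and $J$ has Picard number at least $2$.*

*Proof.* Let $D\le\Theta$ be ample and stable under $\alpha_p$. The Verschiebung kills $\alpha_p$, so $\alpha_p\subset G$. For $g=2$ this contradicts Proposition 1.1.

The kernel of the polarization defined by $D$ has order $\chi(D)^2$ and contains $\alpha_p$. So $p$ divides $\chi(D)$. Suppose that $D$ is numerically equivalent to $j\theta$ with $j$ rational. Then $j^g=\chi(D)$, so $j$ is an integer divisible by $p$, whereas $0<j\le p-1$. Hence $D$ is not proportional to $\theta$. This gives the last two assertions.

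The polynomial $n\mapsto\chi(n\theta-D)$ is monic and has real roots [Mu, §16]. Its square is the characteristic polynomial of an endomorphism, so its coefficients are integers. Since $D$ is ample and $\Theta-D$ is nef, its roots $\rho$ lie in $(0,p-1]$.

Suppose $p\le3$. The non-zero numbers $\rho-1$ lie in $(-1,1]$ and their product is a non-zero integer, so they all equal $1$. Every root is then an integer between $1$ and $p-1$. So $\chi(D)=\prod\rho$ is prime to $p$, a contradiction. ∎

## 2. Saturation of torsion

In this section all varieties are over $k_0$, and are identified with their sets of $k_0$-points. When they are defined over $\mathbf F_q$, we write $\varphi$ for the $q$-Frobenius.

Every point of an abelian variety $A$ is torsion, so $\widehat{\mathbf Z}^\times$ acts on $A$. For $Z\subset A$ put
$$\operatorname{Sat}(Z)=\bigcup_{u\in\widehat{\mathbf Z}^\times}uZ.$$
This is the set of points generating the same subgroup as some point of $Z$. For a finite set $S$ of primes, $A[S^\infty]$ denotes the $S$-primary part of $A$.

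### 2.1. Preliminaries

The first lemma is due to Boxall [Bo]. We recall its proof.

**Lemma 2.1.** *Let $Z\subset A$ be closed, and let $S$ be a finite set of primes different from $p$. Then $Z\cap A[S^\infty]$ lies in finitely many translates $a_i+A_i\subset Z$ of abelian subvarieties. Consequently $\operatorname{Sat}(Z)\cap A[S^\infty]$ lies in finitely many translates of the $A_i$.*

*Proof.* We may assume that $Z$ is irreducible with dense $S$-primary torsion. After dividing by its reduced stabilizer, we must show that $Z$ is a point. Choose $\mathbf F_q$ over which $A$, $Z$ and all points of $A[\ell^2]$, for $\ell\in S$, are defined.

Let $x\in Z\cap A[S^\infty]$ have degree $d>1$. On each $\ell$-primary component of $x$, the order of $\varphi$ is a power of $\ell$. Take a prime $\ell\mid d$ and put $\gamma=\varphi^{d/\ell}$. Then $t=\gamma x-x$ is non-zero and $\ell$-primary. It is killed by $1+\gamma+\dots+\gamma^{\ell-1}$, which acts on the $\ell$-adic Tate module as $\ell$ times a unit. So $t$ has order $\ell$, and $x\in Z\cap(Z-t)$.

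Thus, apart from the finite set $Z(\mathbf F_q)$, the $S$-primary points of $Z$ lie in finitely many proper closed subsets. Hence $Z$ is a point. ∎

We shall use the following fact twice.

$(2)$ *Let $A$ be defined over $\mathbf F_Q$ and let $N\ge1$. For all large primes $j$, the groups $A(\mathbf F_{Q^j})$ and $A(\mathbf F_Q)$ have the same $N$-primary part.*

Indeed, for $\ell\mid N$, every prime factor of the order of an automorphism of $A[\ell^a](k_0)$ divides $\ell\cdot|\mathrm{GL}_{2\dim A}(\mathbf F_\ell)|$.

Call a closed subvariety $W\subset A$ *primitive* if $[M]^{-1}W$ is irreducible for every $M\ge1$. A product of primitive subvarieties is primitive.

**Lemma 2.2.** *Let $W\subset A$ be an irreducible closed subvariety, not contained in a translate of a proper abelian subvariety. Then for some $M$, all components of $[M]^{-1}W$ are primitive.*

*Proof.* Let $\widetilde W$ be the normalization. For large $s$ the sum map $\widetilde W^s\to A$ is surjective. So the image of $\pi_1(\widetilde W^s)=\pi_1(\widetilde W)^s$ in $\pi_1(A)$ has finite index $c$. This image is also that of $\pi_1(\widetilde W)$.

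Up to a universal homeomorphism, $[M]$ is a connected étale cover. Hence $[M]^{-1}W$ has at most $c$ components. Choose $M$ for which their number is maximal. ∎

### 2.2. A torsion point with general conjugates

**Lemma 2.3.** *Let $A'\ne0$ be an abelian variety over $\mathbf F_q$, and let $N$ be a multiple of $p$. Let $n$ be a sufficiently large prime, and let $C$ be the kernel of the sum map $A'^n\to A'$. For every closed subset $\Sigma\subsetneq C$, there are an integer $e$ prime to $N$ and a point $\tau\in A'(\mathbf F_{q^{en}})$ of order prime to $N$ such that*
$$(\tau,\varphi^e\tau,\dots,\varphi^{e(n-1)}\tau)\in C\setminus\operatorname{Sat}(\Sigma).$$

*Proof.* Write $A'=\sum A_j$ with each $A_j$ simple over $\mathbf F_q$, and put $E_j=\operatorname{End}_{\mathbf F_q}(A_j)\otimes\mathbf Q$. Take $n\nmid N$ unramified in the centres of the division algebras $E_j$. Then each $E_j\otimes_{\mathbf Q}\mathbf Q(\zeta_n)$ is a simple algebra. Put $\Phi(T)=1+T+\dots+T^{n-1}$.

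*A divisible group of torsion points.* For a prime $m$, the kernel of
$$\Phi(\varphi^m):A_j(\mathbf F_{q^{mn}})\to A_j(\mathbf F_{q^m})$$
has order tending to infinity with $m$, by the Weil bounds. By (2), its $Nn$-primary part stays bounded. So we can fix a prime $m\nmid N$ such that, for every $j$, this kernel contains a point of prime order $\ell_j\nmid Nn$.

Let $S=\{\ell_j\}$. Let $\Gamma_j\subset A_j[S^\infty]$ be the group of points killed by a power of $\Phi(\varphi^m)$. It is non-zero and stable under $\operatorname{End}_{\mathbf F_q}(A_j)$. By the Fitting decomposition of the Tate modules, it is divisible. Put $\Gamma=\sum\Gamma_j$.

*An automorphism of order $n$.* On a finite $\varphi$-stable $\ell$-subgroup of $\Gamma$, the operator $\varphi^{mn}$ is unipotent, so its order is a power of $\ell$. Put $f=(\prod_{\ell\in S}\ell)^{a(n-1)}$, so that $f\equiv1\pmod n$. For $x\in\Gamma$, the point
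$$\sigma x=\varphi^{mf}x$$
is then independent of $a$ once $a$ is large. This defines an automorphism $\sigma$ of $\Gamma$ with $\sigma^n=1$.

It has no non-zero fixed point. Indeed, on a finite $\varphi$-stable $\ell$-subgroup fixed by $\sigma$, the operator $\varphi^m$ has $\ell$-power order, so it is unipotent. There $\Phi(\varphi^m)$ is both nilpotent and invertible, because $\ell\ne n$. It follows that $\Phi(\sigma)=0$, and we obtain a homomorphism
$$\iota:\Gamma\to C,\qquad x\mapsto(x,\sigma x,\dots,\sigma^{n-1}x).$$

*Density.* Let $C_j=C\cap A_j^n$, and let $C'_j\subset C_j$ be the Zariski closure of $\iota(\Gamma_j)$. Since $\Gamma_j$ is divisible and non-zero, $C_j'$ is a non-zero abelian subvariety. It is stable under the cyclic shift and under the diagonal action of $\operatorname{End}_{\mathbf F_q}(A_j)$. In particular it is stable under $\varphi$, so it is defined over $\mathbf F_q$.

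Letting $\zeta_n$ act as the shift, we identify
$$\operatorname{Hom}_{\mathbf F_q}(A_j,C_j)\otimes\mathbf Q\simeq E_j\otimes\mathbf Q(\zeta_n).$$
The subspace $\operatorname{Hom}_{\mathbf F_q}(A_j,C'_j)\otimes\mathbf Q$ is then a non-zero two-sided ideal. Hence $C'_j=C_j$. As $C=\sum C_j$, the group $\iota(\Gamma)$ is dense in $C$.

By Lemma 2.1, $\operatorname{Sat}(\Sigma)\cap C[S^\infty]$ is not dense in $C$. Choose $\tau\in\Gamma$ with $\iota(\tau)\notin\operatorname{Sat}(\Sigma)$, and take $e=mf$ with $a$ large. ∎

### 2.3. Generically finite projections

The next proposition is the main step. We control the $N$-primary part of a point by pulling back along an isogeny and applying the Weil estimates, in the manner of [AI] and [Po].

**Proposition 2.4.** *Let $\pi:A\to A'$ be a surjective homomorphism of abelian varieties over $\mathbf F_q$ with connected kernel, and assume $b=\dim A'\ge1$. Let $W\subset A$ be a primitive subvariety of dimension $b$, defined over $\mathbf F_q$, with $\pi(W)=A'$. Let $\Delta\subsetneq A'$ be closed, and let $N$ be a multiple of $p$.*

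*Then there are an integer $d$ prime to $N$ and a point $v\in W(\mathbf F_{q^d})$ of order prime to $N$ such that $\pi(v)\notin\operatorname{Sat}(\Delta)$.*

*Proof.* We may enlarge $\Delta$. So assume that it is a divisor defined over $\mathbf F_q$, and that over $A'\setminus\Delta$ the map $W\to A'$ is a finite universal homeomorphism followed by a finite étale cover.

*Step 1: choice of a coset.* Take a prime $n>b$, not dividing $N$, to which Lemma 2.3 applies. Consider the tuples $(t_i)\in A'^n$, indexed by $\mathbf Z/n$, which satisfy at least one of the following conditions:

* (a) $\bigcap_i(\Delta-t_i)\neq\emptyset$;
* (b) $\Delta-t_i$ and $\Delta-t_j$ have a common component for some $i\ne j$.

Condition (a) defines a closed subset of dimension at most $b+n(b-1)<nb$. Condition (b) also defines a proper closed subset. Both are stable under the diagonal of $A'^n$, and $A'^n$ is the sum of $C$ and this diagonal. Hence these tuples cut out a proper closed subset $\Sigma$ of $C$.

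Take $e$ and $\tau$ as in Lemma 2.3, and put $Q=q^e$ and $\tau_i=\varphi^{ei}\tau$. Let $M$ be the exponent of the $N$-primary part of $A(\mathbf F_{Q^n})$. Since $\tau$ has order prime to $N$, it has a multiple $\tau'$ with $M\tau'=\tau$. Put $\tau'_i=\varphi^{ei}\tau'$ and $W'=[M]^{-1}W$, and define
$$Z=\{(y,(w_i))\in A'\times W'^n:\ \pi(w_i)=y+\tau'_i\ \text{ for all }i\}.$$

*Step 2: exactly one irreducible component of $Z$ dominates $A'$.* Let $\mathcal G$ be the absolute Galois group of $k_0(A')$. Let $\Omega_i$ be the geometric generic fibre of
$$h_i:W'\to A',\qquad w\mapsto\pi(w)-\tau'_i.$$
It is a finite transitive $\mathcal G$-set, because $W'$ is irreducible. We must show that $\mathcal G$ is transitive on $\prod_i\Omega_i$.

Put $\Delta_i=[M]^{-1}(\Delta-\tau_i)$. As $(\tau_i)$ does not satisfy (b), no two of these divisors share a component.

The map $\pi|_{W'}$ factors through $W\times_{A',[M]}A'$. On reduced schemes, the first factor is a base change of the isogeny
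$$A\to(A\times_{A',[M]}A')_{\mathrm{red}},\qquad a\mapsto(Ma,\pi a),$$
whose target is connected because $\ker\pi$ is. Thus, over $A'\setminus\Delta_i$, the map $h_i$ is composed of finite étale covers and finite universal homeomorphisms. So the inertia groups of prime divisors not contained in $\Delta_i$ act trivially on $\Omega_i$.

Let $I_i\subset\mathcal G$ be the closed normal subgroup generated by the inertia groups of the components of $\Delta_i$. It acts trivially on $\Omega_j$ for $j\ne i$. It therefore suffices to show that $I_i$ is transitive on $\Omega_i$.

The $\mathcal G$-set $I_i\backslash\Omega_i$ is unramified along every prime divisor. By purity of the branch locus, it defines a connected étale cover $A''\to A'$, through which $h_i$ factors rationally. The pull-back of this cover by $\pi-\tau_i':A\to A'$ is connected, since $\pi$ has connected fibres. By the Serre–Lang theorem [Mu, §18], this pull-back is dominated by some $[M']:A\to A$.

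Consequently $W'\times_{A'}A''$ is an image of $[MM']^{-1}W$, and so it is irreducible. It is also an étale cover of $W'$ with a rational section. Hence $A''=A'$, and $I_i$ is transitive on $\Omega_i$.

*Step 3: a rational point.* The map
$$(y,(w_i))\mapsto(\varphi^ey,(\varphi^ew_{i-1}))$$
preserves $Z$. It is the Frobenius of a model of $Z$ over $\mathbf F_Q$, contained in $A'\times\operatorname{Res}_{\mathbf F_{Q^n}/\mathbf F_Q}W'$. By Step 2, the dominant component is defined over $\mathbf F_Q$ in this model and is geometrically irreducible.

By the Lang–Weil estimate, it has a point over $\mathbf F_{Q^j}$ for every large prime $j$. Such a point gives
$$y\in A'(\mathbf F_{Q^j}),\qquad w_0\in W'(\mathbf F_{Q^{jn}}),\qquad\pi(w_0)=y+\tau'.$$
Take $j\nmid Nn$ large enough for (2) to apply to $A$ over $\mathbf F_{Q^n}$. Put $d=ejn$ and $v=Mw_0\in W(\mathbf F_{q^d})$. Then $d$ and the order of $v$ are prime to $N$, and $\pi(v)=My+\tau$.

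Suppose that $u\pi(v)\in\Delta$ for some $u\in\widehat{\mathbf Z}^\times$. The map $\varphi^{ej}$ preserves $\Delta$, fixes $y$, and permutes the $\tau_i$ transitively. So $uMy+u\tau_i\in\Delta$ for every $i$. Then $(u\tau_i)$ satisfies (a), which contradicts $(\tau_i)\notin\operatorname{Sat}(\Sigma)$. ∎

### 2.4. The saturation theorem

**Theorem 2.5.** *Let $A$ be an abelian variety over $k_0$, and let $P\subset A$ be an abelian subvariety. Let $T\subsetneq A$ be a closed subset whose components of codimension one are all stable under $P$. Let $D\subset A$ be a prime divisor which is not stable under $P$ and is not a translate of an abelian subvariety.*

*Then for every $N\geq 1$, the points of $D$ of order prime to $N$ lying outside $\operatorname{Sat}(T)$ are Zariski dense in $D$.*

*Proof.* We make three reductions.

* Any proper closed subset of $D$ can be added to $T$. So it suffices to find one point.
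* Some simple abelian subvariety of $P$ does not stabilize $D$. So we may assume that $P$ is simple.
* We may replace $T$ by $[M]^{-1}T$ and $D$ by a component of $[M]^{-1}D$. The hypotheses persist, and a solution $x$ of the new problem gives the solution $Mx$ of the old one. By Lemma 2.2, we may therefore assume that $D$ is primitive.

Put $r=\dim P$, and assume that $pr$ divides $N$. Choose $\mathbf F_q$ over which $A$, $P$, $D$ and $T$ are defined. Give $A^r$ the $\mathbf F_q$-structure of $\operatorname{Res}_{\mathbf F_{q^r}/\mathbf F_q}A$, whose Frobenius is $(x_i)\mapsto(\varphi x_{i-1})$. The subvariety $D^r$ and the diagonal copy of $P$ are defined over $\mathbf F_q$ for this structure. Consider
$$\pi:A^r\to A'=A^r/P.$$
The subvariety $D^r$ is primitive, and $\dim D^r=r(\dim A-1)=\dim A'\geq 1$.

We claim that $\pi(D^r)=A'$. As $D$ is not stable under $P$, we have $D+P=A$. So for $a\notin D$, the divisor $D-a$ cuts out a non-zero effective divisor on $P$. This divisor is ample, because $P$ is simple. Hence, for arbitrary $a_1,\dots,a_r\in A$, the sets $(D-a_i)\cap P$ are zero loci of sections of ample line bundles on $P$. As $\dim P=r$, they have a common point. This proves the claim.

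On the other hand, $\Delta=\pi(T^r)$ is a proper closed subset of $A'$. Indeed, a product of $r$ components of $T$ has dimension less than $\dim A'$ unless all the factors are divisors. In that case the product is stable under $P$, so its image has dimension $\dim A'-r$.

Proposition 2.4 gives an integer $d$ prime to $r$ and a point $v=(x_i)\in D^r$ of order prime to $N$ such that
$$x_i=\varphi^dx_{i-d}\quad(i\in\mathbf Z/r),\qquad\pi(v)\notin\operatorname{Sat}(\Delta).$$
As $d$ is prime to $r$, all the $x_i$ are conjugates of $x_0$ over $\mathbf F_q$. If $ux_0\in T$ for some $u\in\widehat{\mathbf Z}^\times$, then $uv\in T^r$, and so $u\pi(v)\in\Delta$. This is excluded. Hence $x_0\notin\operatorname{Sat}(T)$. ∎

An effective divisor on an abelian variety is ample if and only if no non-zero abelian subvariety stabilizes it [Mu, §6]. Write $Z\{p'\}$ for the set of points of $Z$ of order prime to $p$.

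**Corollary 2.6 (condition (C2)).** *Let $D\subset A$ be an ample effective divisor in which $D\{p'\}$ is dense. Let $T\subset D$ be closed, with $\operatorname{Sat}(T\{p'\})=\operatorname{Sat}(D\{p'\})$. Then the components of $D$ contained in $T$ form an ample divisor.*

*Proof.* Otherwise these components are all stable under an abelian subvariety $P\neq0$. Since $D$ is ample, some component $D_0$ of $D$ is not stable under $P$. By Theorem 2.5, $D_0=a+H$ for an abelian subvariety $H$, and we can take $a$ of order prime to $p$.

Choose a non-empty finite set $S$ of primes different from $p$ with $a\in A[S^\infty]$. Then $D_0\cap A[S^\infty]$ is dense in $D_0$ and lies in $\operatorname{Sat}(T)$. By Lemma 2.1, $T$ contains a translate of $H$. This translate is stable under $P$, hence so is $D_0$, a contradiction. ∎

## 3. Application to the fundamental group

### 3.1. Divisors with dense torsion

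We use the Manin–Mumford theorem in the following form.

**Theorem 3.1 (Hrushovski [Hr]; Pink–Roessler [PR]).** *Let $A$ be an abelian variety over an algebraically closed field $K\supset k_0$. Let $Z\subset A$ be an irreducible closed subvariety with dense prime-to-$p$ torsion, and let $H$ be its reduced stabilizer. Then there are an abelian variety $A_0$ over $k_0$, a closed subvariety $Z_0\subset A_0$, and a homomorphism $h:A_{0,K}\to A/H$ with finite kernel, such that $Z/H$ is a translate of $h(Z_{0,K})$.*

The torsion points of $A_{0,K}$ are its $k_0$-points. So every subvariety of $A_{0,K}$ with dense torsion is defined over $k_0$. This applies in particular to abelian subvarieties.

The next argument follows the proof of [To, Théorème 5.4].

**Proposition 3.2.** *Let $A/K$ be an abelian variety of dimension $g$, and let $D\subset A$ be a reduced ample divisor. Assume that each component of $D$ has dense prime-to-$p$ torsion and is not a translate of an abelian subvariety. Then:*

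1. *$A$ is isogenous to an abelian variety defined over $k_0$.*
2. *If $A$ itself is not defined over $k_0$, then its $p$-rank is at most $g-2$, and $D$ is stable under a subgroup $\alpha_p\subset A$.*

*Proof.* Let $D_i$ be the components of $D$, with reduced stabilizers $H_i$. The divisor $D_i/H_i$ lies in no translate of a proper abelian subvariety of $A/H_i$. So the map $h$ of Theorem 3.1 is an isogeny. As $D$ is ample, $A\to\prod A/H_i$ has finite kernel. This proves the first assertion.

Choose an isogeny $\psi:A_{0,K}\to A$ with kernel $\mathcal N$. The étale part of $\mathcal N$ and its connected part of multiplicative type are defined over $k_0$. After dividing $A_0$ by them, we may assume that $\mathcal N$ is local-local, that is, connected with connected Cartier dual.

Suppose that $A$ is not defined over $k_0$. Then neither is the subgroup $\mathcal N$. If the $p$-rank were at least $g-1$, the local-local part of the formal group of $A_0$ would have dimension at most one. Its finite subgroups would then be kernels of powers of Frobenius, which are defined over $k_0$. So the $p$-rank is at most $g-2$.

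The components of $\psi^*D$ have dense torsion, so $\psi^*D$ is defined over $k_0$. Hence its stabilizer scheme, which is finite, is defined over $k_0$. So is the local-local part $\mathcal H$ of this stabilizer. We have $\mathcal N\subset\mathcal H$, and therefore $\mathcal N\ne\mathcal H$.

The non-zero local-local group $\mathcal H/\mathcal N\subset A$ contains a copy of $\alpha_p$. It stabilizes $D$, because $\psi$ is faithfully flat. ∎

### 3.2. Proof of Theorem A

Let $K$ be an algebraic closure of the fraction field of $R$. Note that $R$ contains $k_0$.

First, $J_{1,\bar\eta}$ is not defined over $k_0$. If it were, its principal polarization would be too. By Torelli's theorem we would have $X_{\bar\eta}\simeq X_{0,K}$ for a curve $X_0/k_0$. The finite unramified $R$-scheme $\operatorname{Isom}(X,X_{0,R})$ would then dominate $\operatorname{Spec}R$, so it would have a section. Thus $X$ would be constant.

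Let $T\subset J_{1,\bar\eta}$ be the Zariski closure of $\Theta_{\bar\eta}\{p'\}$. Let $D$ be the sum of its components of codimension one, so that $D\le\Theta_{\bar\eta}$.

*The divisor $D$ is ample.* Suppose not. Then it is stable under an abelian subvariety $P\ne0$; this includes the case $D=0$. Replace $R$ by a discrete valuation ring dominating it, over whose fraction field $P$ and the components of $T$ are defined. Take their closures in $J_1$.

Let $T_{\bar s}$ be the geometric special fibre of the closure of $T$. Let $P_{\bar s}\neq 0$ be the reduced identity component of the geometric special fibre of the closure of $P$. By flatness, $T_{\bar s}$ is a proper subset of $J_{1,\bar s}$, and its components of codimension one are components of the specialization of $D$. They are therefore stable under $P_{\bar s}$.

By hypothesis, $(J_{1,\bar s},\Theta_{\bar s})$ comes from a pair $(A_0,\Theta_0)$ over $k_0$. The subvariety $P_{\bar s}$ comes from some $P_0\subset A_0$. Let $T_0$ be the closure in $A_0$ of $T_{\bar s}\cap A_0(k_0)$. Its components of codimension one give components of $T_{\bar s}$, so they are stable under $P_0$.

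Since $\Theta_0$ is ample, it has a component which is not stable under $P_0$. By Corollary 1.2, this component is not a translate of an abelian subvariety. Theorem 2.5 then gives infinitely many points $x\in\Theta_0$ of order prime to $N$ outside $\operatorname{Sat}(T_0)$.

Specialization identifies the prime-to-$p$ torsion of the two fibres, and it maps $\Theta_{\bar\eta}\{p'\}$ into $T_0\cap\Theta_0$. So every subgroup counted by $\nu_{X_{\bar\eta}}$ is counted by $\nu_{X_{\bar s}}$. The subgroups $\langle x\rangle$ are counted only by the latter. Their orders take infinitely many values prime to $N$, contrary to the hypothesis. Hence $D$ is ample.

*Conclusion.* By Corollary 1.2, Proposition 3.2 applies to $D$. So $J_{1,\bar\eta}$, and hence $J_{\bar\eta}$, is isogenous to an abelian variety over $k_0$. Moreover $X_{\bar\eta}$ is exceptional.

It remains to specialize this property. After extending $R$, take the flat closures of $D$ and of the subgroup $\alpha_p$ which stabilizes it. The closure of $\alpha_p$ has order $p$ and is killed by Frobenius and Verschiebung, so its geometric special fibre is again $\alpha_p$. This group stabilizes $D_{\bar s}\le\Theta_{\bar s}$. The divisor $D_{\bar s}$ is ample, since it is effective and $\chi(D_{\bar s})=\chi(D)\neq0$. Finally, the $p$-rank does not increase under specialization. So $X_{\bar s}$ is exceptional.

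The listed cases follow from the definition and Proposition 1.3. ∎

### 3.3. Proof of Theorem B

We pass from specialization to finiteness as in [PS], [R2] and [Ta]. Let $\mathcal M$ be a fine moduli space of curves of genus $g$ with level structure over $k_0$. Let $\mathcal E\subset\mathcal M(k_0)$ be the set of points with $\nu_X=\nu$.

Let $Z$ be a component of positive dimension of the closure of $\mathcal E$, with generic point $\eta$. For each $n$, the number $\nu_{X_z}(n)$ equals $\nu_{X_{\bar\eta}}(n)$ for all $z$ in a dense open subset of $Z$. This open subset meets $\mathcal E$. Hence $\nu_{X_{\bar\eta}}=\nu$.

For $s\in\mathcal E\cap Z$, choose a strictly henselian discrete valuation ring containing and dominating $\mathcal O_{Z,s}$. The resulting family is not constant. By Theorem A, $X_s$ is exceptional, and $J_{\bar\eta}$ is isogenous to an abelian variety $A_0/k_0$, which we may choose independently of $s$. The isogeny specializes, so $J_s$ is isogenous to $A_0$. The closure of $\mathcal E$ has finitely many components, and the first assertion follows.

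For the second, put $\Pi=\pi_1(X)$, with closed derived subgroups $\Pi'$ and $\Pi''$. If $U\subset\Pi$ is open and contains $\Pi'$, then $U'\supset\Pi''$. So $U^{\mathrm{ab}}$ can be computed in $\Pi/\Pi''$. This group gives the genus and the $p$-rank of the corresponding cover.

The Jacobian of a cyclic cover is isogenous to the product of the new parts of its subcovers. By induction on the degree, $\Pi/\Pi''$ therefore determines which new parts are ordinary. So it determines $g$, the $p$-rank of $X$, and $\nu_X$. If this $p$-rank is at least $g-1$, or if $p\le3$, no curve with the same metabelian quotient is exceptional. ∎

### 3.4. Complements

**Remark 3.3.** The last remark of [To, §5] deduces a positive answer for all curves from (C1) and (C2), using the end of the proof of Théorème 5.4 there. That step asserts that an ample divisor which descends along a non-trivial radicial isogeny has self-intersection at least $p^g\,g!$, which exceeds $(\Theta^g)=(p-1)^g\,g!$. An isogeny of degree $p$, however, gives only the lower bound $p\cdot g!$. We have therefore not used that step, and the exceptional curves are the case it was meant to exclude. In particular, we make no claim for exceptional supersingular curves.

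**Remark 3.4.** The hypothesis on $X_{\bar s}$ in Theorem A cannot be dropped. For a chain of $g$ ordinary elliptic curves, $\Theta$ consists of the points having a coordinate of order $p$ [To, §3.3]. It contains no point of order prime to $p$. So $\nu$ vanishes identically for every smooth curve which specializes to this chain.

Take an irreducible curve in $\overline{\mathcal M}_g$ which passes through the chain and meets $\mathcal M_g$, and an irreducible surface containing this curve. Their generic points give a non-constant specialization of ordinary curves along which $\nu$ does not change.

## References

[AI] G. Anderson, R. Indik, *On primes of degree one in function fields*, Proc. Amer. Math. Soc. 94 (1985), 31–32.

[Bo] J. Boxall, *Sous-variétés algébriques de variétés semi-abéliennes sur un corps fini*, in Number Theory (Paris, 1992–1993), London Math. Soc. Lecture Note Ser. 215, 1995, 69–80.

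[Hr] E. Hrushovski, *The Mordell–Lang conjecture for function fields*, J. Amer. Math. Soc. 9 (1996), 667–690.

[MM] J. Milnor, J. Moore, *On the structure of Hopf algebras*, Ann. of Math. 81 (1965), 211–264.

[Mu] D. Mumford, *Abelian Varieties*, Tata Inst. Fund. Res. Studies in Math. 5, 1970.

[PR] R. Pink, D. Roessler, *On $\psi$-invariant subvarieties of semiabelian varieties and the Manin–Mumford conjecture*, J. Algebraic Geom. 13 (2004), 771–798.

[Po] B. Poonen, *Multiples of subvarieties in algebraic groups over finite fields*, Int. Math. Res. Not. 2005, 1487–1498.

[PS] F. Pop, M. Saïdi, *On the specialization homomorphism of fundamental groups of curves in positive characteristic*, in Galois Groups and Fundamental Groups, MSRI Publ. 41, 2003, 107–118.

[R1] M. Raynaud, *Sections des fibrés vectoriels sur une courbe*, Bull. Soc. Math. France 110 (1982), 103–125.

[R2] M. Raynaud, *Sur le groupe fondamental d'une courbe complète en caractéristique $p>0$*, Proc. Sympos. Pure Math. 70, 2002, 335–351.

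[ST] M. Saïdi, A. Tamagawa, *Variation of fundamental groups of curves in positive characteristic*, arXiv:1510.06867.

[Ta] A. Tamagawa, *Finiteness of isomorphism classes of curves in positive characteristic with prescribed fundamental groups*, J. Algebraic Geom. 13 (2004), 675–724.

[To] J. Tong, *Diviseur thêta et formes différentielles*, Math. Z. 264 (2010), 521–569. Numbering and comments refer to the version arXiv:0712.2046.
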